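\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ov}{\overline}
\newcommand{\Mbargn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Cbargn}{\overline{\mathcal{C}}_{g,n}}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Dgn}{\mathbb{D}_{g,n}}
\newcommand{\TF}{\operatorname{TF}}
\newcommand{\BCon}{\operatorname{BCon}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Pic}{\operatorname{Pic}}
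\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma-definition}[theorem]{Lemma-Definition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\begin{document}

\title{A short proof that projective compactified universal Jacobians are classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viviani \cite{Viv} proved that a compactified universal Jacobian is projective over $\Mbargn$ exactly when it is classical, by way of a computation of the Picard groups of the universal Jacobian and of its compactifications.

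We give a short proof that requires no Picard group computation. A polarization has a weight at each sheaf that splits as a direct sum. Degenerating to a cycle of rational curves shows that the weight is an affine function of the numerical invariants of a summand. Intersecting with one pencil of sheaves shows that the stability condition records where this function changes sign.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $g,n\geq 0$ and $\chi$ be integers with $2g-2+n>0$. We write $\TF^\chi_{g,n}$ for the stack of pairs $(X,I)$, where $X\in\Mbargn$ is a stable $n$-pointed curve of genus $g$ and $I$ is a torsion-free sheaf of rank one on $X$ with $\chi(I)=\chi$. The part of this stack lying over $\Mgn$ is the \emph{universal Jacobian} $\cJ^\chi_{g,n}$.

A non-empty open substack of $\TF^\chi_{g,n}$ is a \textbf{compactified universal Jacobian stack} if it has a relative good moduli space that is proper over $\Mbargn$. This good moduli space is a \textbf{compactified universal Jacobian space}. Both are said to be \textbf{relatively projective} if the space carries a line bundle that is ample relative to $\Mbargn$.

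\subsection*{History}

The first example was built by Caporaso \cite{Cap}. Large families of examples were later obtained by Kass--Pagani \cite{KP} and Melo \cite{Mel} from the constructions of Oda--Seshadri \cite{OS}, Simpson \cite{Sim} and Esteves \cite{Est}. In all of them, stability is measured against a real line bundle on the universal curve. Pagani--Tommasi \cite{PT1} and Fava \cite{Fav} found examples that do not arise in this way.

\subsection*{The classification and the classical examples}

By a theorem of Fava--Pagani--Viviani \cite{FPV3}, each compactified universal Jacobian stack is cut out by inequalities
$$\chi(I_Y)\geq\sigma(\type(Y)).$$
Here $Y$ runs over the connected subcurves with connected complement, and $\sigma$ is an integer-valued function on the finite set $\Dgn$ of their topological types. We denote the stack by $\ov\cJ_{g,n}(\sigma)$ and the space by $\ov J_{g,n}(\sigma)$. They are \textbf{classical} if one can take $\sigma(\type(Y))=\lceil\deg_YL\rceil$ for a real line bundle $L$ of relative degree $\chi$ on the universal curve. The classical ones are relatively projective \cite{FPV1}, and the projectivity of the others was posed as an open question in \cite{FPV3}.

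\subsection*{The results}

The question was settled by the following theorem, of which we give a new proof.

\begin{theoremalpha}[{Viviani \cite[Thm.~A]{Viv}}]\label{T:A}
\noindent
\begin{enumerate}
\item\label{T:A1} Up to isomorphism over $\Mbargn$, the relatively projective compactified universal Jacobian spaces are precisely the classical ones.
\item\label{T:A2} As open substacks of $\TF^\chi_{g,n}$, the relatively projective compactified universal Jacobian stacks are precisely the classical ones.
\end{enumerate}
\end{theoremalpha}

Our argument uses ampleness only on rational curves, so it proves slightly more.

\begin{theoremalpha}[see Theorem \ref{T:main}]\label{T:B}
Suppose that, over some algebraically closed field, $\ov J_{g,n}(\sigma)$ carries a line bundle of positive degree on all rational curves in the fibers over $\Mbargn$. Then $\ov\cJ_{g,n}(\sigma)$ is classical.
\end{theoremalpha}

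\subsection*{Sketch of the proof}

Since $\TF^\chi_{g,n}$ is smooth, the pull-back of the given line bundle to $\ov\cJ_{g,n}(\sigma)$ extends to a line bundle $\cN$ on $\TF^\chi_{g,n}$. Consider a sheaf $F\oplus G$, where $F$ is supported on a subcurve $Y$ of type $t$ and $\chi(F)=a$. Rescaling $F$ by $\lambda$ acts on the fiber of $\cN$ by $\lambda^{-w(t,a)}$ for some integer $w(t,a)$. When $Y$ meets its complement in at least two points, we prove two facts.
\begin{enumerate}[(a)]
\item If $2g-2+n\geq3$, then $w(t,a)=ra-\deg_YM$ for a fixed integer $r$ and a fixed line bundle $M$ on the universal curve. The reason is that weights are additive when $F$ splits further.
\item We have $w(t,\sigma(t)-1)<0\leq w(t,\sigma(t))$. The reason is that $w(t,a)$ is the degree of $\cN$ on an explicit pencil of sheaves.
\end{enumerate}
Together they give $r>0$ and $\sigma(t)=\lceil\deg_Y(M/r)\rceil$. In the remaining cases, the values of $\sigma$ can be matched by hand.

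\subsection*{Relation to earlier work}

The proof in \cite{Viv} starts from the Picard group of the universal Jacobian \cite{FV1,FV2}. It passes to the compactifications by studying their singularities and boundary divisors, matches the given polarization with that of Esteves in codimension one, and recovers the space as a relative $\operatorname{Proj}$. The statement for stacks is then deduced from the classification of isomorphisms in \cite[Sec.~5]{FPV3}. None of these steps is needed here. We quote three earlier results about compactified Jacobians, all of which \cite{Viv} also uses: the description by inequalities, the smoothness of $\TF^\chi_{g,n}$, and the projectivity of the classical spaces.

Several of the ideas have a history. Extending a polarization from a quotient to a smooth ambient space is the idea of Mumford's converse to GIT \cite[Converse 1.13]{GIT}. It was adapted to stacks by Alper \cite[Thm.~11.14]{Alp} and applied to vector bundles by Weissmann--Zhang \cite{WZ}. Weights of line bundles on stacks are the basis of the stability theories of Halpern-Leistner \cite{HL} and Heinloth \cite{Hei}, and GIT is related to degrees on curves by Shoemaker \cite{Sho}. Our pencils are lines in projective spaces of extensions, familiar from wall-crossing \cite{Tha}. Fact (a) is close in spirit to the description of the stability space in \cite{KP}, and trivalent graphs are also used to study universal stability conditions in \cite{PT2}. That separating nodes impose no condition is observed in \cite[Rmk.~5.10]{FPV3} and used in \cite{Viv}.

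\subsection*{An open question}

Viviani \cite{Viv} asks whether a non-classical V-compactified Jacobian of another family, for example of a single curve, can be projective. Our proof does not decide this. For a single nodal curve the stack of torsion-free sheaves is singular, so the extension step is not available.

\subsection*{Outline of the paper}

Section \ref{Sec:cuJ} fixes the notation and states the results that we quote. Section \ref{Sec:weights} studies weights, with no reference to a stability condition. Section \ref{Sec:proj} proves Theorems \ref{T:A} and \ref{T:B}.

\section{Compactified universal Jacobians}\label{Sec:cuJ}

This section collects the definitions and the known results that we need. The base is $\Spec\ZZ$ or a field, and $k$ denotes an algebraically closed field over the base. We put $m:=2g-2+n$.

A subcurve $Y$ of $X\in\Mbargn$ is \emph{biconnected} if $Y$ and $Y^c:=\ov{X\setminus Y}$ are non-empty and connected. We write $\BCon(X)$ for the set of these subcurves. The \emph{type} of $Y$ is $\type(Y)=(e;h,A)$, where $e=|Y\cap Y^c|$, $h$ is the arithmetic genus of $Y$, and $A\subseteq\{1,\dots,n\}$ is the set of markings on $Y$. The types form the finite set
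$$
\Dgn=\{(e;h,A)\,:\ e\geq1,\ \ 0\leq h\leq g-e+1,\ \ 0<2h-2+e+|A|<m\}.
$$
If $Y$ has type $t=(e;h,A)$, then $Y^c$ has type $t^c:=(e;g-h-e+1,A^c)$. We call $t$ \emph{separating} if $e=1$ and \emph{non-separating} if $e\geq2$. A \emph{vine curve of type $t$} is a stable curve with two smooth components, of types $t$ and $t^c$. For a sheaf $I$ on $X$, we let $I_Y$ be $I_{|Y}$ modulo torsion.

We use only the following part of the classification.

\begin{theorem}[{\cite[Thm.~A]{FPV3}}]\label{T:class}
Every compactified universal Jacobian stack in $\TF^\chi_{g,n}$ has the form
$$
\ov\cJ_{g,n}(\sigma):=\{(X,I)\in\TF^\chi_{g,n}\,:\ \chi(I_Y)\geq\sigma(\type(Y))\text{ for all }Y\in\BCon(X)\}
$$
for a function $\sigma:\Dgn\to\ZZ$ such that
\begin{equation}\label{E:sigma}
\chi\leq\sigma(t)+\sigma(t^c)\leq\chi+1\qquad\text{for all }t\in\Dgn.
\end{equation}
\end{theorem}

Let $\Xi:\ov\cJ_{g,n}(\sigma)\to\ov J_{g,n}(\sigma)$ be the relative good moduli space morphism. Its formation commutes with base change \cite[Prop.~4.7]{Alp}. In particular, its fiber $\ov\cJ_X(\sigma)\to\ov J_X(\sigma)$ over $X\in\Mbargn(k)$ is a good moduli space. Two $k$-points of $\ov\cJ_X(\sigma)$ have the same image in $\ov J_X(\sigma)$ if and only if their closures meet \cite[Thm.~4.16]{Alp}.

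\begin{proposition}\label{P:smooth}
Over $k$, the stack $\TF^\chi_{g,n}$ is smooth and irreducible.
\end{proposition}
\begin{proof}
By \cite[Sec.~3]{CMKV}, the miniversal deformation ring of a pair $(X,I)$ is a power series ring. The smoothing parameter of a node is one of the variables if $I$ is free at that node, and a product of two variables otherwise. The marked points only add further variables. Hence $\TF^\chi_{g,n}$ is smooth, and the irreducible stack $\cJ^\chi_{g,n}$ is dense in it.
\end{proof}

\subsection{Classical compactified universal Jacobians}

Let $\pi:\Cbargn\to\Mbargn$ be the universal curve and let $L\in\Pic(\Cbargn)\otimes\RR$. The degree of $L$ on a biconnected subcurve depends only on its type $t$, because the pairs $(X,Y)$ of a given type are parametrized by a product of two moduli stacks of stable curves, which is connected. We denote this degree by $\deg_tL$. Thus $\deg_tL+\deg_{t^c}L$ is the relative degree $\deg_\pi L$.

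We will use three kinds of line bundles: the dualizing sheaf $\omega_\pi$, the sections $\Sigma_1,\dots,\Sigma_n$, and, for each separating type $s\neq s^c$, the divisor $C_s\subset\Cbargn$ swept out by the subcurves of type $s$. Computing on a vine curve of type $t=(e;h,A)$ gives
\begin{equation}\label{E:degrees}
\deg_t\omega_\pi=2h-2+e,\qquad
\deg_t\Sigma_i=\begin{cases}1&\text{if }i\in A,\\0&\text{otherwise,}\end{cases}\qquad
\deg_tC_s=\begin{cases}-1&\text{if }t=s,\\1&\text{if }t=s^c,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
For $L\in\Pic(\Cbargn)\otimes\RR$ with $\deg_\pi L=\chi$, put $\sigma_L(t):=\lceil\deg_tL\rceil$. The stacks $\ov\cJ_{g,n}(\sigma_L)$ and the spaces $\ov J_{g,n}(\sigma_L)$ are called \textbf{classical}.
\end{definition}

Their projectivity comes from the following result, which builds on \cite{Est}.

\begin{theorem}[{\cite[Thm.~7.1 and its proof]{FPV1}}]\label{T:Esteves}
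Let $E$ be a vector bundle on $\Cbargn$ with $\deg_\pi E=-\chi\rk E$. The substack of $\TF^\chi_{g,n}$ where $\chi(I_Y)\geq-\deg_YE/\rk E$ for all $Y\in\BCon(X)$ has a proper relative good moduli space. The inverse of the determinant of cohomology of $I\otimes E$ descends to a relatively ample line bundle on this space.
\end{theorem}

In \cite{FPV1} the base of the family is an algebraic space. The assertions are \'etale local on the base, so they hold over $\Mbargn$.

\begin{corollary}\label{C:if}
Classical compactified universal Jacobians are relatively projective.
\end{corollary}
\begin{proof}
We argue as in \cite[Sec.~4]{Viv}. The conditions $\deg_\pi L=\chi$ and $\sigma(t)-1<\deg_tL\leq\sigma(t)$ form a finite linear system with rational coefficients. So, without changing $\sigma=\sigma_L$, we may assume that $L=M/r$ with $M\in\Pic(\Cbargn)$ and $r\in\ZZ_{>0}$. Now apply Theorem \ref{T:Esteves} to $E=\cO^{\oplus(r-1)}\oplus M^{-1}$.
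\end{proof}

\section{On the weights of line bundles at split sheaves}\label{Sec:weights}

In this section we work over $k$. We fix a line bundle $\cN$ on $\TF^\chi_{g,n}$ on whose fibers the scalar automorphisms of the sheaves act trivially.

\begin{lemma-definition}\label{LD:w}
There is a function $w:\Dgn\times\ZZ\to\ZZ$, the \textbf{weight function} of $\cN$, with the following property. Let $Y\in\BCon(X)$ have type $t$. Let $F$ and $G$ be torsion-free sheaves of rank one on $Y$ and $Y^c$, with $\chi(F)=a$ and $\chi(G)=\chi-a$. Then, for $\lambda\in\Gm$, the automorphism $(\lambda,1)$ of $F\oplus G$ acts on the fiber of $\cN$ at $(X,F\oplus G)$ by $\lambda^{-w(t,a)}$. Moreover,
\begin{equation}\label{E:anti}
w(t,a)+w(t^c,\chi-a)=0.
\end{equation}
\end{lemma-definition}
\begin{proof}
Write $t=(e;h,A)$ and $t^c=(e;h',A^c)$. Gluing two curves along $e$ marked points and taking the direct sum of the sheaves defines a morphism
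$$
\TF^{a}_{h,|A|+e}\times\TF^{\chi-a}_{h',|A^c|+e}\longrightarrow\TF^\chi_{g,n},
$$
and all the data $(X,Y,F,G)$ of the statement come from points of the source. Rescaling the first summand gives a fiberwise action of $\Gm$ on the pull-back of $\cN$. Its character is locally constant, hence constant by Proposition \ref{P:smooth}. This defines $w(t,a)$. Formula \eqref{E:anti} holds because $(\lambda,1)\cdot(1,\lambda)$ is a scalar.
\end{proof}

\subsection{Linearity of the weights}

We first compute $w$ on cycles of rational curves.

\begin{proposition}\label{P:linear}
Assume that $m\geq3$ and that $\Dgn$ contains a non-separating type. Then there are an integer $r$ and a line bundle $M=c_0\omega_\pi+\sum_{i=1}^nc_i\Sigma_i$ such that $\deg_\pi M=r\chi$ and
$$
w(t,a)=ra-\deg_tM\qquad\text{for all non-separating }t\text{ and all }a\in\ZZ.
$$
\end{proposition}
\begin{proof}
Let $t=(e;h,A)$ be non-separating. Take a chain of $2h+|A|+(e-2)$ copies of $\PP^1$, in which the point $\infty$ of each copy is glued to the point $0$ of the next. Of the points $1$ on these copies, glue $2h$ in pairs, label $|A|$ by the elements of $A$, and leave $e-2$ free. Call the resulting curve $Y$, and build $Z$ from $t^c$ in the same way. Join the ends of the two chains to form a cycle, and glue the $e-2$ free points of $Y$ to those of $Z$. We obtain a curve $X\in\Mbargn$ with $m$ smooth rational components, in which $Y$ has type $t$.

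Since the components lie on a cycle, each component $C$ is biconnected. Its type $t_C$ is $t_i:=(2;0,\{i\})$ if $C$ carries the $i$-th marking, and $t_0:=(3;0,\emptyset)$ if $C$ is unmarked. There are $2g-2$ unmarked components in $X$, and $2h-2+e$ of them lie in $Y$.

Choose any integers $a_C$ with sum $\chi$, and consider the sheaf $\bigoplus_C\cO_C(a_C-1)$ on $X$. Rescaling several summands is the composition of the rescalings of each of them. Therefore
\begin{equation}\label{E:add}
\sum_{C\subset X}w(t_C,a_C)=0,\qquad\qquad
\sum_{C\subset Y}w(t_C,a_C)=w\Big(t,\sum_{C\subset Y}a_C\Big).
\end{equation}
Let $C\neq C'$. As $m\geq3$, the pair $(a_C,a_{C'})$ can be prescribed arbitrarily. Apply the first equation with this pair equal to $(a+1,b)$ and to $(a,b+1)$, keeping the other entries fixed. We get
$$
w(t_C,a+1)-w(t_C,a)=w(t_{C'},b+1)-w(t_{C'},b)\qquad\text{for all }a,b\in\ZZ.
$$
So all these differences are equal to one integer $r$, and $w(t_i,a)=ra-c_i$ for suitable integers $c_i$. (If $g=1$, the type $t_0$ does not occur and we set $c_0=0$.) The integers $r$ and $c_i$ are independent of $t$, because the same types $t_i$ occur in $X$ for every $t$.

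By \eqref{E:degrees}, the two equations in \eqref{E:add} now read $r\chi-\deg_\pi M=0$ and $ra-\deg_tM=w(t,a)$, where $a=\sum_{C\subset Y}a_C$ is arbitrary.
\end{proof}

\subsection{Weights as degrees on pencils}

Next we realize $w(t,a)$ as an intersection number.

\begin{proposition}\label{P:pencil}
Let $X=Y\cup Z$ be a vine curve, with $Y$ of non-separating type $t$, and let $a\in\ZZ$. There is a morphism $\ell:\PP^1\to\TF^\chi_{g,n}$, given by a family of sheaves $I_s$ on the fixed curve $X$, such that:
\begin{enumerate}[(i)]
\item\label{P:pencil1} $\chi((I_s)_Y)=a$ for all $s$, while $\chi((I_s)_Z)$ equals $\chi-a+2$ for $s\neq0,\infty$ and $\chi-a+1$ for $s=0,\infty$;
\item\label{P:pencil2} the sheaves $I_s$ with $s\neq0,\infty$ are pairwise non-isomorphic;
\item\label{P:pencil3} $\deg\ell^*\cN=w(t,a)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose two distinct nodes $p,q$ of $X$. Choose line bundles $F$ on $Y$ and $G$ on $Z$ with $\chi(F)=a$ and $\chi(G)=\chi-a+2$, and trivialize their fibers at $p$ and $q$. Let $B=\PP^1\times\mathbb{A}^1$, with coordinates $([x:y],z)$. Let $\cI$ be the kernel of the following map of sheaves on $X\times B$:
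\begin{align*}
\big(F\boxtimes\cO_B(-1)\big)\oplus\big(G\boxtimes\cO_B\big)&\longrightarrow\cO_{\{p\}\times B}\oplus\cO_{\{q\}\times B},\\
(u,v)&\longmapsto\big(v(p)-zx\,u(p),\ v(q)-zy\,u(q)\big).
\end{align*}
This is a surjection of $B$-flat sheaves, so $\cI$ is $B$-flat and its formation commutes with base change. Its fibers are subsheaves of $F\oplus G$ of colength two. Hence $\cI$ defines a morphism $B\to\TF^\chi_{g,n}$, and we let $\ell$ be its restriction to $z=1$.

\eqref{P:pencil1} For $s=[x:y]$, the sheaf $I_s\subset F\oplus G$ is defined by $v(p)=xu(p)$ and $v(q)=yu(q)$. The sheaves $(I_s)_Y$ and $(I_s)_Z$ are its images in $F$ and in $G$. The first image is $F$. The second is $G(-p)$ if $x=0$, is $G(-q)$ if $y=0$, and is $G$ otherwise.

\eqref{P:pencil2} Let $x,y,x',y'$ be non-zero. An isomorphism $I_{[x:y]}\to I_{[x':y']}$ induces automorphisms of $F$ and $G$, which are scalars $\alpha$ and $\beta$. The defining equations give $\beta x=\alpha x'$ and $\beta y=\alpha y'$, so $[x:y]=[x':y']$.

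\eqref{P:pencil3} The degree of $\cN$ on $\PP^1\times\{z\}$ does not depend on $z$. At $z=0$ the family is
$$
\big(F\boxtimes\cO_{\PP^1}(-1)\big)\oplus\big(G(-p-q)\boxtimes\cO_{\PP^1}\big).
$$
It is constant on the two standard charts of $\PP^1$, and the two pieces are glued by the automorphism $(\tau,1)$, where $\tau$ is the transition function of $\cO_{\PP^1}(-1)$. By the definition of $w$, the pull-back of $\cN$ has transition function $\tau^{-w(t,a)}$. So its degree is $w(t,a)$.
\end{proof}

\section{On the projectivity of compactified universal Jacobians}\label{Sec:proj}

We now prove the precise form of Theorem \ref{T:B} and deduce Theorem \ref{T:A} from it.

\begin{theorem}\label{T:main}
Let $\ov\cJ_{g,n}(\sigma)$ be a compactified universal Jacobian stack over $k$, with $\sigma$ as in Theorem \ref{T:class}. Let $\cA$ be a line bundle on $\ov J_{g,n}(\sigma)$ that has positive degree on every non-constant morphism $\PP^1\to\ov J_X(\sigma)$, for every vine curve $X$. Then $\sigma=\sigma_L$, where $L$ is a rational combination of $\omega_\pi$, the $\Sigma_i$ and the $C_s$ with $\deg_\pi L=\chi$.
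\end{theorem}

We begin by extending $\Xi^*\cA$ to a line bundle $\cN$ on $\TF^\chi_{g,n}$. Write $\TF^\chi_{g,n}$ as an increasing union of open substacks of finite type $\ov\cJ_{g,n}(\sigma)=\cU_0\subseteq\cU_1\subseteq\cdots$. These are smooth by Proposition \ref{P:smooth}, so a line bundle on $\cU_j$ extends to $\cU_{j+1}$: take the double dual of a coherent extension (see \cite[Lemma 11.13]{Alp}). The successive extensions of $\Xi^*\cA$ glue to the required $\cN$.

Scalar automorphisms act trivially on $\Xi^*\cA$, hence on $\cN$, since $\TF^\chi_{g,n}$ is connected. Thus $\cN$ has a weight function $w$.

\begin{lemma}\label{L:sign}
For every non-separating type $t$, we have $w(t,\sigma(t)-1)<0\leq w(t,\sigma(t))$.
\end{lemma}
\begin{proof}
Let $X=Y\cup Z$ be a vine curve with $Y$ of type $t$. By Proposition \ref{P:pencil}\eqref{P:pencil1}, the pencil $\ell$ attached to an integer $a$ lies in $\ov\cJ_X(\sigma)$ whenever
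$$
\sigma(t)\leq a\leq\chi+1-\sigma(t^c).
$$
This range is non-empty by \eqref{E:sigma}. For $a$ in this range, Proposition \ref{P:pencil}\eqref{P:pencil3} says that $w(t,a)$ is the degree of $\cA$ on $\Xi\circ\ell:\PP^1\to\ov J_X(\sigma)$. In particular, $w(t,\sigma(t))\geq0$.

\smallskip
\noindent\underline{Claim:} for $a=\chi+1-\sigma(t^c)$, the morphism $\Xi\circ\ell$ is not constant.
\smallskip

Let $I=I_s$ with $s\neq0,\infty$. By Proposition \ref{P:pencil}\eqref{P:pencil1} and \eqref{E:sigma},
\begin{equation}\label{E:strict}
\chi(I_Y)>\chi-\sigma(t^c)\qquad\text{and}\qquad\chi(I_Z)=\sigma(t^c)+1>\chi-\sigma(t).
\end{equation}
Let $I'$ be a $k$-point in the closure of $I$ in $\ov\cJ_X(\sigma)$. By semicontinuity of $\dim\Hom(I,-)$, there is a non-zero map $\varphi:I\to I'$. Suppose that $\varphi$ vanishes at the generic point of $Z$. Then it embeds $I_Y$ in $\ker(I'\to I'_Z)$, which is a line bundle on $Y$ of Euler characteristic $\chi-\chi(I'_Z)\leq\chi-\sigma(t^c)$. This contradicts \eqref{E:strict}. For the same reason, $\varphi$ does not vanish at the generic point of $Y$. Hence $\varphi$ is injective, and it is an isomorphism because $\chi(I)=\chi(I')$.

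The sheaves $I_s$ with $s\neq0,\infty$ are therefore closed points of $\ov\cJ_X(\sigma)$. They are distinct by Proposition \ref{P:pencil}\eqref{P:pencil2}, so their images in $\ov J_X(\sigma)$ are distinct. This proves the Claim.

\smallskip
The Claim gives $w(t,\chi+1-\sigma(t^c))>0$. Applying this to $t^c$ and using \eqref{E:anti}, we obtain
\[
w(t,\sigma(t)-1)=-w(t^c,\chi+1-\sigma(t))<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $\mu(t):=\frac12\big(\chi+\sigma(t)-\sigma(t^c)\big)$. Then $\mu(t)+\mu(t^c)=\chi$, and $\lceil\mu(t)\rceil=\sigma(t)$ by \eqref{E:sigma}. If $t=t^c$, every $L$ of relative degree $\chi$ has $\deg_tL=\chi/2=\mu(t)$, so the equality $\sigma_L(t)=\sigma(t)$ is automatic.

\smallskip
\noindent\underline{Step 1:} there is $L_0$ of relative degree $\chi$ such that $\sigma_{L_0}=\sigma$ on the non-separating types.
\smallskip

Suppose that $m\geq3$ and that a non-separating type exists. With $r$ and $M$ as in Proposition \ref{P:linear}, Lemma \ref{L:sign} becomes
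$$
r(\sigma(t)-1)<\deg_tM\leq r\sigma(t)\qquad\text{for all non-separating }t.
$$
Hence $r>0$, and $L_0:=M/r$ has the required property.

If $m\leq2$, non-separating types exist only in two cases. For $(g,n)=(1,2)$ they are $t_1=(2;0,\{1\})$ and $t_2=t_1^c$, and we take $L_0=\mu(t_1)\Sigma_1+\mu(t_2)\Sigma_2$. For $(g,n)=(2,0)$ the only one is $(3;0,\emptyset)$, which is its own complement. In this case, and whenever there is no non-separating type, we take $L_0=\frac{\chi}{m}(\omega_\pi+\sum_i\Sigma_i)$.

\smallskip
\noindent\underline{Step 2:} we correct $L_0$ on the separating types.
\smallskip

Choose one element $s$ from each pair $\{s,s^c\}$ of distinct separating types, and set
$$
L:=L_0+\sum_s\big(\deg_sL_0-\mu(s)\big)\,C_s.
$$
By \eqref{E:degrees}, the relative degree and the degrees on non-separating types are unchanged. Moreover, $\deg_sL=\mu(s)$ and $\deg_{s^c}L=\chi-\mu(s)=\mu(s^c)$. Hence $\sigma_L=\sigma$.
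\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Classical stacks and spaces are relatively projective by Corollary \ref{C:if}, and so is any space isomorphic over $\Mbargn$ to a classical one.

Conversely, consider a relatively projective compactified universal Jacobian stack, and write it as $\ov\cJ_{g,n}(\sigma)$ using Theorem \ref{T:class}. After base change to $k$, a relatively ample line bundle on $\ov J_{g,n}(\sigma)$ satisfies the hypothesis of Theorem \ref{T:main}. So $\sigma=\sigma_L$ for a rational combination $L$ of $\omega_\pi$, the $\Sigma_i$ and the $C_s$. These line bundles are defined over the original base, where they have the same degrees \eqref{E:degrees}. Therefore $\ov\cJ_{g,n}(\sigma)=\ov\cJ_{g,n}(\sigma_L)$, which proves \eqref{T:A2}. Passing to relative good moduli spaces proves \eqref{T:A1}.
\end{proof}

\end{document}
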